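\documentclass[aps, preprint]{revtex4}

\usepackage{amsfonts, amssymb, amsmath}

\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DS}{\mathrm{DS}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Phase Space Barriers for the Isokinetic Thermostat\\ without a Small Energy Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct the phase space structures that control barrier crossing under the Gaussian isokinetic thermostat. The existing normal form construction requires an energy close to that of the saddle, and we show that this cannot be arranged. A nonperturbative argument instead gives invariant barriers and a recrossing-free dividing set at every nondegenerate index one saddle, in a neighbourhood that does not shrink with the temperature. If the barrier frequency exceeds the bath frequencies, these sets are $C^1$ manifolds attached to a noncompact normally hyperbolic invariant manifold. Without a frequency condition, normal hyperbolicity can fail at every temperature. The construction also has a global form, which allows unbounded confining forces and nonconservative driving.
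\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A deterministic thermostat modifies Newton's equations so that the canonical distribution becomes invariant \cite{Hoover85,Morriss98}. In the isokinetic thermostat the modification is a friction that holds the kinetic energy fixed \cite{Morriss98,Minary03}. Whether a trajectory actually samples the canonical distribution depends on how it passes between potential wells, so one would like to know which phase space structures control this passage.

For Hamiltonian systems at energies slightly above an index one saddle the answer is well established \cite{WWJU,WW04}. There is a normally hyperbolic invariant manifold (NHIM) diffeomorphic to $S^{2n-3}$, where $n$ is the number of degrees of freedom. Its stable and unstable manifolds separate reactive from nonreactive trajectories, and it is the equator of a dividing surface with no local recrossing and minimal flux.

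Ezra and Wiggins \cite{EW} proposed to transfer this picture to the isokinetic thermostat by means of the Hamiltonian formulation of Dettmann and Morriss \cite{Dettmann96}. Collins, Ezra and Wiggins \cite{CEW} restated the result and computed fluxes and gap times for separable potentials, where symmetry fixes the dividing surface. Later work treated periodic orbits and roaming in a two degree of freedom model \cite{KEW}. The transfer in Refs.~\cite{EW,CEW} depends on bringing the thermostat's energy surface close to the saddle. As we explain below, this is impossible. We know of no other existence proof for a general saddle.

In the present paper we construct the barriers directly from the non-Hamiltonian equations. No symmetry, nonresonance condition or small energy is needed. Our tools are isolating blocks \cite{CE}, cone conditions (see, for example, Ref.~\cite{CZ}) and Riccati comparison \cite{Hopf}. The difficulty particular to the thermostat is that its friction has either sign and, in thermal units, is unbounded as the temperature falls. The main new ingredient is a cone estimate that is uniform in the size of the friction.

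Section~\ref{sec:setting} sets out the equations and the obstruction to the normal form approach. Section~\ref{sec:results} states the results. The global construction is carried out in Section~\ref{sec:construction} and applied to saddles in Section~\ref{sec:saddles}. Section~\ref{sec:summary} lists what remains open.

\section{The isokinetic thermostat and the energy of the saddle}
\label{sec:setting}

For a force field $F$ on $\R^n$, $n\ge2$, the isokinetic equations at unit speed are
\begin{equation}
\label{iso}
\dot q=p,\qquad \dot p=F-(F\cdot p)\,p,\qquad |p|=1 .
\end{equation}
They are reversible under $(p,t)\mapsto(-p,-t)$. For a potential $V$ at temperature $T$ we take
\[
F=-\nabla\Phi,\qquad \Phi=\frac{V}{(n-1)k_BT},
\]
and then the measure $e^{-V/k_BT}dq\,dp$ is invariant. In this case the substitution $\pi=e^{-\Phi}p$ turns \eqref{iso} into the flow of
\[
\calK=\tfrac12e^{\Phi}\pi^2-\tfrac12e^{-\Phi}
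\]
on the surface $\calK=0$ \cite{Dettmann96,Morriss98}.

A saddle of $V$ at the origin gives an equilibrium of $\calK$ with energy $-\frac12e^{-\Phi(0)}$. Step 2 of Ref.~\cite{EW} makes this number small by adding a constant to $\Phi$ or by changing $T$. Neither operation brings $\calK=0$ into the range of the normal form:
\begin{itemize}
\item An additive constant does not appear in \eqref{iso}. It only rescales $\pi$ and $\calK$. The parameter $\nu$ of Ref.~\cite{CEW} likewise only rescales $\pi$ and time.
\item For quadratic $V$, rescaling $q$ and $t$ by $\sqrt T$ removes $T$ from \eqref{iso}. The low temperature limit is therefore the fully nonlinear isokinetic flow of the harmonic saddle.
\item The surface $\calK=0$ is always $\R^n\times S^{n-1}$, with every configuration accessible. A compact surface lying over a small ball can be bypassed, so it cannot separate reactants from products.
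\end{itemize}

We split $q=(x,y)\in\R\times\R^{n-1}$ into a reaction coordinate and bath coordinates, and write $F=(f,G)$ and $p=(p_x,p_y)$. Where $p_y\neq0$, put $p=(\sin\varphi,\,v\cos\varphi)$ with $v\in S^{n-2}$ and $|\varphi|<\pi/2$. Let $s$ be arc length along $y(t)$, with $'=d/ds$. Then \eqref{iso} becomes
\begin{equation}
\label{iso_s}
x'=u,\qquad y'=v,\qquad \varphi'=f+hu,\qquad v'=jG^\perp,
\end{equation}
where
\[
u=\tan\varphi,\qquad j=1+u^2,\qquad h=-G\cdot v,\qquad G^\perp=G+hv .
\]
We also use
\[
\rho=1+|G|,\qquad m=|G^\perp|,\qquad \tau(s)=\int_0^s\frac{ds}{\rho}.
\]

\section{Phase space structures near a ridge}
\label{sec:results}

Let $\Sigma=\{x=\sigma(y)\}$ be a $C^2$ hypersurface, the \emph{ridge}, and put $z=x-\sigma(y)$. Let $F$ be $C^1$ on $\calL=\{|z|\le d\}$. It need not be a gradient. For constants $0<\gamma<1\le\Lambda$ and $0<\eps\le d$, consider the following hypotheses on $\calL$.
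\begin{itemize}
\item[(H1)] $1\le f_x\le\Lambda$, $\|G_y\|\le\Lambda$, and $|f_y|,|G_x|,|\nabla\sigma|\le\eps$.
\item[(H2)] There is a $C^2$ function $R(y)\ge12/(1-\gamma)$ with $|G|\le R$, $|\nabla R|\le\gamma$ and $\|D^2R\|\le1$, such that on $\Sigma$
\[
|f-\nabla\sigma\cdot G|+\|D^2\sigma\|\le\eps/R .
\]
\item[(H3)] Either $n=2$ or $\|G_y\|\le\gamma$.
\end{itemize}
The lower bound on $f_x$ fixes the unit of length. Hypothesis (H2) says that the ridge is nearly flat and the force nearly tangent to it. Hypothesis (H3) is a frequency gap.

For example, a nondegenerate barrier plus a harmonic bath of lower frequencies satisfies all three hypotheses at every temperature, with $\sigma=0$, $R=\mathrm{const}+\gamma\sqrt{1+|y|^2}$ and $\eps$ arbitrarily small. They remain valid after adding a sufficiently $C^1$-small force with given compact support.

Throughout, $C$ and $c$ denote positive constants that depend only on $\gamma$ and $\Lambda$, unless stated otherwise. In particular they do not depend on $n$ or on $\sup|G|$. Define the slab
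\[
\calB=\{(q,p):|\zeta|\le\zeta_0\},\qquad \zeta=R(y)z,\qquad \zeta_0=\frac{4\eps}{1-\gamma}.
\]
A \emph{passage} is a maximal trajectory segment in $\calB$. It is \emph{reactive} if it enters through one face of $\calB$ and leaves through the other. Let $W^s$ and $W^u$ be the sets of points that stay in $\calB$ for all positive and all negative time, respectively, and let $N=W^s\cap W^u$.

\begin{theorem}
\label{thm:sets}
There is $\eps_0(\gamma,\Lambda)>0$ such that (H1), (H2) and $\eps\le\eps_0$ imply the following.
\begin{enumerate}
\item[(a)] A trajectory that leaves $\calB$ cannot return without leaving $\calL$. If $R$ is bounded, it does leave $\calL$, and every trajectory that stays in $\calL$ for all time lies in $N$.
\item[(b)] $W^s$ is closed and separates points according to their face of exit. The same holds for $W^u$ and the face of entry. The projection $(y,v):N\to\R^{n-1}\times S^{n-2}$ is onto.
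\item[(c)] There is a closed set $\DS\supset N$ separating the faces of $\calB$, such that $\DS\setminus N$ is a $C^1$ hypersurface transverse to the flow. Each reactive passage meets $\DS\setminus N$ exactly once, and no other passage meets it. If $F=-\nabla\Phi$, no $C^1$ hypersurface separating the faces has smaller one-way flux.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:manifolds}
If (H3) also holds, then, after decreasing $\eps_0(\gamma,\Lambda)$:
\begin{enumerate}
\item[(a)] $N$ is a $C^1$ graph $x=X(y,v)$, $\varphi=\Psi(y,v)$ over $\R^{n-1}\times S^{n-2}$.
\item[(b)] In the interior of $\calB$, $W^s$ and $W^u$ are $C^1$ hypersurfaces $\varphi=U^{s,u}(x,y,v)$ that meet transversally along $N$. Along a trajectory in $W^s$ we have $\tau\to\infty$ and
\[
|x-X|+|\varphi-\Psi|/\rho\le Ce^{-c\tau}.
\]
\item[(c)] Let $\phi_s$ be the flow of \eqref{iso_s}. Along a trajectory segment in $N$ with $\rho\le\rho_*$ at both ends, $D\phi_s$ expands the line $T\calB/TW^s$ by at least
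\[
c_*e^{c\tau(s)}\max\{1,\|D\phi_s|_{TW^s}\|\},
\]
where $c_*=c_*(\gamma,\Lambda,\rho_*)>0$.
\item[(d)] $\DS$ can be chosen as a $C^1$ graph $x=\widehat X(y,p)$ over $\R^{n-1}\times S^{n-1}$. The manifold $N$ divides it into a forward and a backward half.
\end{enumerate}
The time reversed forms of (b) and (c) hold for $W^u$.
\end{theorem}

When $G$ is bounded, $\tau$ is comparable to $s$, and (c) is uniform normal hyperbolicity in the usual sense \cite{Fenichel}.

We now turn to a saddle. Let $V$ be $C^3$ near the origin, with
\begin{equation}
\label{saddle}
V=V(0)-\tfrac12\lambda^2x^2+\tfrac12\sum_i\omega_i^2y_i^2+O(|q|^3),\qquad \lambda,\omega_i>0 .
\end{equation}
Let $\Sigma=\{x=\sigma_0(y)\}$ be the local stable manifold of the origin for the steepest descent flow $\dot q=-\nabla V$.

\begin{theorem}
\label{thm:saddle}
There are $r,T_0>0$ such that the following hold for all $0<T\le T_0$ in the fixed neighbourhood $\calL_0=\{|y|<r,\ |x-\sigma_0(y)|<r\}$.
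\begin{enumerate}
\item[(a)] After a change of units, the isokinetic flow in $\calL_0$ is the restriction of a flow covered by Theorem~\ref{thm:sets}, with $R$ constant. The slab $\calB$ has width $O(T)$ in the original units.
\item[(b)] If $n=2$ or $\lambda>\max_i\omega_i$, this flow is also covered by Theorem~\ref{thm:manifolds}.
\item[(c)] For any frequencies, all but a fraction $O(T)$ of the canonical one-way flux through $\Sigma\cap\{|y|<r/2\}$ is carried by trajectories that cross $\calB$ and do not recross $\Sigma$ before leaving $\calL_0$.
\end{enumerate}
\end{theorem}

Thus the barriers are invariant for as long as a trajectory remains in $\calL_0$, and no trajectory crosses $\DS$ twice without leaving $\calL_0$. Like centre manifolds, these sets depend on the extension used in (a).

In case (b), every invariant set in $\calL_0$ lies in $N$. This manifold has dimension $2n-3$ and no compact component. By invariance of domain, $\calL_0$ therefore contains no invariant sphere $S^{2n-3}$.

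Some condition on the frequencies is necessary for normal hyperbolicity.

\begin{theorem}
\label{thm:failure}
For each $n\ge4$ there is a nonempty open set of frequencies $(\lambda,\omega_i)$ for which the manifold $N=\{x=p_x=0\}$ of the harmonic saddle fails to be normally hyperbolic at every $T>0$. The failure occurs along a periodic orbit of size $O(\sqrt T)$.
\end{theorem}

\section{Construction of the barriers and the dividing surface}
\label{sec:construction}

We prove Theorems~\ref{thm:sets} and~\ref{thm:manifolds} in five steps:
\begin{enumerate}
\item The slab $\calB$ is an isolating block, across which $p_x$ changes little.
\item Its exit times define the barriers and a dividing set.
\item Under (H3), the linearized flow satisfies a cone estimate uniformly in $|G|$.
\item The barriers are consequently $C^1$ graphs, and their intersection is normally hyperbolic.
\item This intersection is spanned by a $C^1$ dividing surface.
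\end{enumerate}

\subsection*{Step 1: The isolating slab}

By (H1) and (H2), $f-\nabla\sigma\cdot G=kz+f^\Sigma$, where $k\ge1-\eps^2$ and $f^\Sigma$ is the value on $\Sigma$. From \eqref{iso},
\begin{equation}
\label{zdd}
\ddot z=kz+f^\Sigma-(F\cdot p)\dot z-D^2\sigma(p_y,p_y).
\end{equation}
Similarly $\ddot R=\nabla R\cdot G-(F\cdot p)\dot R+D^2R(p_y,p_y)$. Combining the two gives
\begin{equation}
\label{zetadd}
\ddot\zeta=A\zeta+\Big(\frac{2\dot R}{R}-F\cdot p\Big)\dot\zeta+A_0,\qquad |A_0|\le\eps,
\end{equation}
where
\[
A=k+\frac{\nabla R\cdot G+D^2R(p_y,p_y)}{R}-\frac{2\dot R^2}{R^2}\ge1-\eps^2-\gamma-\frac3R\ge\frac{1-\gamma}2 .
\]
Hence $\ddot\zeta\ge\eps$ whenever $\zeta\ge\zeta_0$ and $\dot\zeta=0$, and symmetrically for $\zeta\le-\zeta_0$. A trajectory therefore cannot touch a face of $\calB$ tangentially from inside. After it exits, $|\zeta|$ increases for as long as it stays in $\calL$.

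Suppose that $R$ is bounded, and that a trajectory stays in $\calL$ forever with $\zeta\ge\zeta_0$ increasing. Then $\dot\zeta$ is bounded and integrable. But \eqref{zetadd} gives $\ddot\zeta\ge\eps-\mathrm{const}\cdot\dot\zeta$, so $\dot\zeta\to\infty$, a contradiction. From any point outside $\calB$, $|\zeta|$ increases in at least one time direction. This proves Theorem~\ref{thm:sets}(a).

In $\calB$ we have $|z|\le\eps/3$, $|f|\le(\Lambda+2)\eps R$ and $|F|\le2R$. Thus
\[
|\dot p_x|\le(\Lambda+2)\eps R+2R|p_x|,\qquad |\dot\zeta-Rp_x|\le2\eps R .
\]
Put $\kappa=100\zeta_0+8(\Lambda+4)\eps$, so that $\eps\le\kappa\le C\eps$. While $|p_x|\ge\kappa/8$, the derivative $\dot\zeta$ has the sign of $p_x$, and
\[
|\dot\zeta|\ge\tfrac12R|p_x|,\qquad |\dot p_x|\le3R|p_x|\le6|\dot\zeta| .
\]
Since $12\zeta_0<\kappa/8$, we obtain:
\begin{itemize}
\item[(P)] If $|p_x|\ge\kappa/4$ at one point of a passage, then $p_x$ differs from that value by less than $\kappa/8$ on the whole passage. The passage crosses $\calB$ monotonically, in less than unit time.
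\end{itemize}
Define $\varphi_0$ by $\sin\varphi_0=\kappa/2$. By (P), a passage with $|\varphi|\le\varphi_0$ at one point has $|u|\le\kappa$ throughout.

\subsection*{Step 2: Barriers and a dividing set}

Let $t_+,t_-\in[0,\infty]$ be the forward and backward exit times from $\calB$. There are no interior tangencies, so these functions are continuous, by the usual argument for isolating blocks \cite{CE}. By transversality they are $C^1$ at interior points where they are finite.

Define $g_+$ to be $e^{-t_+}$ times the sign of $\zeta$ at the forward exit. Define $g_-$ in the same way from the backward exit. These are continuous functions, with zero sets $W^s$ and $W^u$, and
\[
\dot g_+=g_+,\qquad \dot g_-=-g_- .
\]
This gives the separation statements in Theorem~\ref{thm:sets}(b).

On the face $\zeta=\zeta_0$, one of $g_\pm$ equals $1$ and the other exceeds $-1$. So $g_++g_->0$ there, and likewise $g_++g_-<0$ on the opposite face. By (P), $g_+-g_-$ is positive for $\varphi=\varphi_0$ and negative for $\varphi=-\varphi_0$.

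Now fix $(y,v)$ and consider the rectangle $|\zeta|\le\zeta_0$, $|\varphi|\le\varphi_0$. The Poincar\'e--Miranda theorem \cite{Kulpa} states that two continuous functions on a rectangle, each taking opposite signs on its own pair of opposite sides, have a common zero. Hence the rectangle contains a point of $N$. This proves (b).

Set $\DS=\{g_++g_-=0\}$. A point of $\DS\setminus N$ has $t_+=t_-<\infty$ and opposite faces of entry and exit. It is thus the midpoint in time of a reactive passage, and every such midpoint lies in $\DS$. There $g_++g_-$ is $C^1$, with time derivative $2g_+\ne0$.

Minimality follows by the standard variational argument \cite{WW04}. The flux measure is invariant under the flow, so the forward flux through $\DS$ is the measure of the forward reactive passages. Each of these crosses any other separating hypersurface at least once in the forward direction. This completes the proof of Theorem~\ref{thm:sets}.

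\subsection*{Step 3: A cone estimate uniform in the force}

Assume (H3), and consider a trajectory in $\calB$ with $|u|\le\kappa$ for $0\le s\le s_1$. Derivatives of Lipschitz functions are understood almost everywhere. Since $|G'|\le2\Lambda$,
\begin{equation}
\label{tau}
\tau(s)\ge\frac1{2\Lambda}\log\Big(1+\frac{2\Lambda s}{\rho(0)}\Big).
\end{equation}

For a solution of the linearization of \eqref{iso_s}, write $\xi=\delta x$, $\chi=\delta\varphi$, $a=|\delta y|$ and $b=|\delta v|$. Then
\begin{subequations}
\label{var}
\begin{align}
\xi'&=j\chi,\qquad \chi'=jh\chi+f_x\xi+E,\qquad |E|\le C\kappa(a+|\xi|+mb),\\
a'&\le b,\qquad b'\le jhb+j\gamma a+C\kappa(|\xi|+m|\chi|).
\label{var_b}
\end{align}
\end{subequations}
Here $E=f_y\cdot\delta y+u\,\delta h$, with $\delta h=-\delta G\cdot v-G^\perp\cdot\delta v$. For \eqref{var_b}, note that
\[
\delta v'=2uj\chi G^\perp+j(\delta G+h\,\delta v+\delta h\,v),
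\]
and that the last term is orthogonal to $\delta v$. If $n=2$ then $b\equiv0$, and no gap is used.

The large coefficient $jh$ is the same in the normal and the tangential equations. We absorb it by a Riccati transformation, and we absorb the large coefficient $m$ by a bounded weight.

\emph{The Riccati functions.} Define $r_\pm$ by
\begin{align*}
r_+'&=j(h+r_+)r_+-f_x, & r_+(s_1)&=\rho(s_1),\\
r_-'&=j(h-r_-)r_-+f_x, & r_-(0)&=\rho(0).
\end{align*}
With $c_1=1/(8\Lambda)$, we claim that
\begin{equation}
\label{ric}
c_1\max\{1/\rho,\ |G|\mp h\}\le r_\pm\le4\Lambda\rho,\qquad\text{and hence}\qquad r_++r_-\ge\tfrac12c_1\rho .
\end{equation}
By time reversal it suffices to treat $r_-$. The bounds hold at $s=0$, and none of them can be crossed:
\begin{itemize}
\item At $r_-=4\Lambda\rho$ we have $r_-'\le\Lambda-12\Lambda^2<-8\Lambda^2\le4\Lambda\rho'$.
\item At $r_-=c_1/\rho$ we have $r_-'\ge1-2c_1-2c_1^2>\frac14\ge(c_1/\rho)'$.
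\item At $r_-=c_1(|G|+h)$, use $(|G|+h)'\le4\Lambda-jm^2$ and $m^2=|G|^2-h^2$. These give
\[
r_-'-c_1(|G|+h)'\ge\tfrac12+jr_-(|G|-r_-)>0 .
\]
\end{itemize}

If the trajectory stays in $\calB$ for all $s\ge0$, letting $s_1\to\infty$ along a subsequence gives a solution $r_+$ on $[0,\infty)$ that obeys \eqref{ric}. It is the only positive solution on $[0,\infty)$. Indeed, if $l>0$ is the logarithm of the ratio of two such solutions, then $l'\ge4\sinh(l/2)$, which blows up in finite time. The estimates below hold for this $r_+$ as well.

\emph{The weight.} Let $\theta\in[0,\pi]$ be the angle between $v$ and $-G$. Put $\Theta=\theta|G|/\rho$, with $\Theta=0$ where $G=0$. This function is Lipschitz and takes values in $[0,\pi]$.

By \eqref{iso_s}, $v$ turns away from $-G$ at the rate $jm$, so $\theta'\ge m-2\Lambda/|G|$ where $G\neq0$. Also $m|G|/\rho\ge m/2-1/(8\rho)$. Therefore
\begin{equation}
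\label{Theta}
\Theta'\ge\frac m2-\frac C\rho .
\end{equation}
With $w=m+1/\rho$, it follows that
\begin{equation}
\label{w}
\tau(s)\le\int_0^sw\,ds\le2\pi+C\tau(s).
\end{equation}

\emph{The differential inequalities.} Put
\[
Z_\pm=\chi\pm r_\pm\xi,\qquad H=j(h+r_+),\qquad \mu=\frac{1+\gamma}2,\qquad Y=b+\mu r_+a .
\]
From \eqref{var},
\[
Z_+'=HZ_++E,\qquad Z_-'=\big(H-j(r_++r_-)\big)Z_-+E .
\]
By \eqref{ric}, $\rho|\xi|+|\chi|\le C(|Z_+|+|Z_-|)$. Next,
\[
Y'\le HY-(j-\mu)r_+b-(\mu f_x-j\gamma)a+C\kappa w(|Z_+|+|Z_-|).
\]
Both $j-\mu$ and $\mu f_x-j\gamma$ exceed $(1-\gamma)/4$. By \eqref{ric}, the two negative terms therefore sum to at most $-c(Y/\rho+a)$.

By \eqref{Theta}, we may now fix $\eta=\eta(\gamma,\Lambda)\in(0,1]$ so small that
\[
(e^{-\eta\Theta}Y)'\le He^{-\eta\Theta}Y-c(wY+a)+C\kappa w(|Z_+|+|Z_-|).
\]
Define
\[
S=|Z_-|+e^{-\eta\Theta}Y,\qquad D=\rho|Z_-|+wY+a .
\]
Since $w\le\rho$, we have $D\ge wS$. Also $|E|\le C\kappa(D+w|Z_+|)$. For small $\kappa$ we arrive at
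\begin{subequations}
\label{cone}
\begin{align}
S'&\le HS-cD+C\kappa w|Z_+|,\label{cone_a}\\
|Z_+|'&\ge H|Z_+|-C\kappa(D+w|Z_+|).\label{cone_b}
\end{align}
\end{subequations}
The quantity $S+|Z_+|$ is a norm on variations. Where $\rho\le\rho_*$ it is equivalent to the Euclidean norm, with constants that depend also on $\rho_*$.

For a nonzero variation put $Q=S/|Z_+|\in[0,\infty]$. We draw four consequences.

\begin{itemize}
\item[(C1)] There is $C_0$ such that $Q'\le-cQ/\rho$ whenever $C_0\kappa\le Q\le1/(C_0\kappa)$.

This follows from $D/|Z_+|\ge wQ$ and from
\[
Q'\le(C\kappa Q-c)\frac{D}{|Z_+|}+C\kappa w(1+Q).
\]

\item[(C2)] If $Q\ge1/(C_0\kappa)$ throughout, then $S(s)\le S(0)\exp\int_0^s(H-cw)$.

This follows from \eqref{cone_a}.

\item[(C3)] If $Q\le1$ throughout, then
\begin{equation}
\label{growth}
|Z_+(s)|\ge\tfrac12|Z_+(0)|\exp\int_0^s(H-C\kappa w),\qquad
\frac{|Z_+(s)|}{r_+(s)+r_-(s)}\ge\frac{c|Z_+(0)|}{\rho(0)}\,e^{c\tau(s)} .
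\end{equation}

For the first bound, subtract from \eqref{cone_b} the multiple $K\kappa$ of \eqref{cone_a} that cancels $D$, and apply Gronwall's inequality to $|Z_+|-K\kappa S\ge\frac12|Z_+|$. For the second, use $H=(\log(r_++r_-))'+jr_-$ together with \eqref{ric} and \eqref{w}.

\item[(C4)] If $Q(s_1)<1$, then at $s_1$ we have $\xi\ne0$, $a\le C|\xi|$ and $\delta\zeta/\xi\ge R/2$.

Indeed, $r_+(s_1)=\rho(s_1)$ gives
\[
e^{-\pi}\mu\rho a<|Z_+|-|Z_-|\le(r_++r_-)|\xi|\le8\Lambda\rho|\xi| ,
\]
and $|\delta\zeta-R\xi|\le2\eps Ra$.
\end{itemize}

Call the variation with $\chi(0)=1$ and all other initial components zero the \emph{vertical variation}. It has $Q(0)=1$ for every choice of $s_1$. By (C1), $Q\le\max\{C_0\kappa,e^{-c\tau}\}<1$ for $s>0$. Its $\xi$ is positive for small $s>0$, and by (C4) never vanishes afterwards. Since $|\xi|\ge(1-Q)|Z_+|/(r_++r_-)$, we conclude that for the vertical variation
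\begin{equation}
\label{vertical}
\delta\zeta>0\ \text{ and }\ a+|\xi|\le C\,\delta\zeta\quad(s>0),\qquad
\delta\zeta\ge\frac{c\,e^{c\tau}}{\rho(0)}\quad(\tau\ge1).
\end{equation}

\subsection*{Step 4: The invariant manifolds}

\emph{$W^s$ is a graph.} Fix $P=(x,y,v)$ with $|\zeta|<\zeta_0$, and vary the initial angle over $[-\varphi_0,\varphi_0]$. Exits are transverse. By \eqref{vertical}, the exit time through $\zeta=\zeta_0$ is therefore a strictly decreasing function of $\varphi$ on the relatively open set where this exit occurs. A limit of such exits with bounded times is again such an exit. This set contains $\varphi_0$, by (P), so it is an interval $(\varphi_+,\varphi_0]$, and the exit time tends to infinity at $\varphi_+$. The same reasoning applies to the other face.

For $s_1\ge1$, the angles that remain in $\calB$ up to $s_1$ thus form an interval $I(s_1)$. On it, $\zeta(s_1)$ increases from $-\zeta_0$ to $\zeta_0$. By \eqref{tau} and \eqref{vertical}, the length of $I(s_1)$ tends to zero. Exactly one angle $U^s(P)$ is therefore trapped forever. By (P), no angle outside $[-\varphi_0,\varphi_0]$ is trapped.

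\emph{The graph is $C^1$.} Let $U_{s_1}(P)\in I(s_1)$ be the angle for which $\zeta(s_1)=0$. It is a $C^1$ function of $P$, by the implicit function theorem. A nonzero vector tangent to its graph has $\delta\zeta(s_1)=0$, so $Q(s_1)\ge1$ by (C4). Applying (C1) backwards,
\begin{equation}
\label{back}
Q(s)\ge\min\big\{1/(C_0\kappa),\ e^{c(\tau(s_1)-\tau(s))}\big\}.
\end{equation}
In particular $Q(0)\ge2$ for large $s_1$, locally uniformly in $P$. This bounds $DU_{s_1}$.

Take any sequences $P_k\to P$ and $s_k\to\infty$. Every limit of $U_{s_k}(P_k)$ is trapped, and so equals $U^s(P)$. The corresponding functions $r_+$ converge to the unique solution on $[0,\infty)$. By \eqref{back}, every limit of the tangent planes is a graph over $(\xi,\delta y,\delta v)$ whose vectors satisfy
\begin{equation}
\label{tangent}
|Z_+|\le C_0\kappa S\qquad\text{for all }s\ge0 .
\end{equation}

There is only one such plane. Otherwise the vertical variation would be a difference of two variations satisfying \eqref{tangent}. This contradicts (C2) and (C3), because $\int_0^\infty w\,ds=\infty$. Hence $U_{s_1}$ and $DU_{s_1}$ converge locally uniformly. So $U^s$ is $C^1$, and \eqref{tangent} holds on $TW^s$.

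By reversibility, $W^u$ is the graph of $U^u(x,y,v)=-U^s(x,y,-v)$.

\emph{The intersection.} Evaluate \eqref{tangent} at $s=0$, and do the same for $W^u$. At a common base point $P$ this gives
\begin{equation}
\label{slopes}
\begin{aligned}
|\chi+\bar r_+\xi|&\le C\kappa(\rho|\xi|+\rho a+b)&&\text{on }TW^s,\\
|\chi-\bar r_-\xi|&\le C\kappa(\rho|\xi|+\rho a+b)&&\text{on }TW^u .
\end{aligned}
\end{equation}
The numbers $\bar r_\pm$ come from two different trajectories. However, the bounds \eqref{ric} depend only on $P$, so they still give $\bar r_++\bar r_-\ge c\rho$. Therefore
\begin{equation}
\label{mono}
\partial_x(U^u-U^s)\ge c\rho .
\end{equation}

Step 2 supplies a zero of $U^u-U^s$ for each $(y,v)$. It is interior, since no point of a face lies in $N$. By \eqref{mono} it is unique and depends on $(y,v)$ in a $C^1$ way. This proves Theorem~\ref{thm:manifolds}(a) and transversality. Combining the two inequalities \eqref{slopes} on $TN$ gives $|\xi|\le C\kappa(a+b/\rho)$, that is,
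\begin{equation}
\label{X}
|\partial_yX|\le C\kappa,\qquad |\partial_vX|\le C\kappa/\rho .
\end{equation}

\emph{Convergence to $N$.} Follow a trajectory in $W^s$ up to a time $s_1$ with $\tau(s_1)\ge1$. At its current base point, consider the angles in $[-\varphi_0,\varphi_0]$ whose backward trajectories stay in $\calB$ for time $s_1$. They form an interval $J$ that contains both $U^s$ and $U^u$.

Integrate the time reversed form of \eqref{vertical} over $J$. The bound on $a+|\xi|$ shows that these trajectories stay within $C\zeta_0$ of one another in configuration space. Their values of $\rho$ and $\tau$ are therefore comparable. The lower bound on $\delta\zeta$ then gives
\[
|U^s-U^u|\le|J|\le C\rho(s_1)e^{-c\tau(s_1)} .
\]
Together with \eqref{mono} and \eqref{slopes}, this proves (b). For $\tau\le1$ the estimate in (b) is trivial.

\emph{Normal hyperbolicity.} On $N$, the vertical variation has $S\le|Z_+|$. By \eqref{tangent} and the triangle inequality, its distance from $TW^s$ in the norm $S+|Z_+|$ is at least $(1-C_0\kappa)|Z_+|$. The second bound in \eqref{growth} shows that this distance grows at least like $e^{c\tau}$. The first bound and (C2) show that it outgrows every vector of $TW^s$ by a factor $c\,e^{c\tau}$. Equivalence of norms at the two ends gives (c).

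\subsection*{Step 5: The dividing surface}

Choose a smooth function $\beta:\R\to[0,1]$ equal to $1$ for $|u|\le1$ and to $0$ for $|u|\ge2$. Put
\[
\widehat X(y,p)=\sigma(y)+\beta(u)\big(X(y,v)-\sigma(y)\big).
\]
This function is $C^1$ on $\R^{n-1}\times S^{n-1}$, including the poles $p_y=0$. Its graph lies inside $\calB$ and separates the faces.

We claim that on the graph the derivative of $x-\widehat X$ along the flow has the sign of $\varphi-\Psi$.
\begin{itemize}
\item For $|u|\le1$, let $u_N=\tan\Psi$. The derivative vanishes at $u=u_N$, because $N$ is invariant. Hence
\[
(x-X)'=(u-u_N)\big[1-(u+u_N)\,\partial_vX\cdot G^\perp\big],
\]
and the bracket is positive by \eqref{X}.
\item For $1\le|u|\le2$ we have $|u'|\le CR$ and $|X-\sigma|\le\zeta_0/R$. With \eqref{X}, this gives $|\widehat X'|\le C\kappa<|x'|$.
\item For $|u|\ge2$ and at the poles, the time derivative is $p_x-\nabla\sigma\cdot p_y$, which has the sign of $p_x$.
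\end{itemize}

Consider a point of the graph with $\varphi>\Psi$. If $u\ge1$, then by (P) it lies on a passage from $\zeta=-\zeta_0$ to $\zeta=\zeta_0$. If $|u|\le1$, then $x=X$ and $U^s=U^u=\Psi$ at its base point, so Step 4 and (P) give the same conclusion. Points with $\varphi<\Psi$ lie on passages in the opposite direction.

A reactive passage can therefore meet only one half of the graph, and always crosses it in the same sense. It meets the graph exactly once, and no nonreactive passage outside $N$ meets it. The flux argument of Step 2 applies unchanged. This completes the proof of Theorem~\ref{thm:manifolds}.

\section{Index one saddles at finite temperature}
\label{sec:saddles}

In this section constants may depend on $V$ and $n$, but not on $T$.

\subsection*{A neighbourhood independent of temperature}

We prove Theorem~\ref{thm:saddle}. Write $-\nabla V=(f_0,G_0)$ and $\omega=\max_i\omega_i$. By the stable manifold theorem, $\sigma_0$ is $C^2$, with $\sigma_0(0)=0$ and $\nabla\sigma_0(0)=0$. On its graph, $f_0=\nabla\sigma_0\cdot G_0$.

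For small $r$, choose a smooth radial map $\Pi:\R^{n-1}\to\{|y|\le2r\}$ that is the identity on $|y|\le r$, with $\|D\Pi\|\le1$ and $\|D^2\Pi\|\le C/r$. Define
\begin{align*}
\sigma(y)&=\sigma_0(\Pi y),\qquad G_1(x,y)=G_0(x,\Pi y),\\
f_1(x,y)&=f_0(x,\Pi y)+\big[\nabla\sigma(y)-(\nabla\sigma_0)(\Pi y)\big]\cdot G_1(\sigma(y),y).
\end{align*}
The field $F_1=(f_1,G_1)$ is $C^1$. It equals $-\nabla V$ in $\calL_0$ and is exactly tangent to $x=\sigma(y)$. On $|z|\le r$,
\[
\partial_xf_1=\lambda^2+O(r),\qquad \|\partial_yG_1\|\le\omega^2+O(r),\qquad D^2\sigma=O(1),
\]
while $\partial_yf_1$, $\partial_xG_1$, $\nabla\sigma$ and $G_1$ are all $O(r)$.

Let $\lambda_1^2=\inf\partial_xf_1$, and measure $q$ and $t$ in units of the thermal length
\[
\ell=\sqrt{(n-1)k_BT}/\lambda_1 .
\]
The force becomes $F_1(\ell q)/(\lambda_1^2\ell)$. Its Jacobian is $DF_1/\lambda_1^2$, and the bounds on this matrix do not depend on $T$. In the new units,
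\[
d=r/\ell,\qquad |G|\le C_1r/\ell,\qquad \|D^2\sigma\|\le C\ell .
\]
Take $\Lambda=2+2\omega^2/\lambda^2$. Take $\gamma\in(\omega^2/\lambda^2,1)$ if $\omega<\lambda$, and $\gamma=\frac12$ otherwise. Finally, let $R=C_1r/\ell+12/(1-\gamma)$.

For small $r$ and all $\ell\le r$, hypotheses (H1) and (H2) hold with $\eps=C_2r$, where $C_2$ is independent of $r$. Hypothesis (H3) also holds if $n=2$ or $\omega<\lambda$. Fix $r$ with $C_2r\le\min\{\eps_0,1\}$, and define $T_0$ by $\ell=r$. The half-width of $\calB$ is $\zeta_0/R\le C\ell$ in thermal units, hence $O(\ell^2)=O(T)$ in the original ones. This proves (a) and (b).

For (c), note that in thermal units $|F|\le C(1+|y|)$ on $\calB$. By \eqref{zdd},
\[
|\ddot z|\le C\ell+C(1+|y|)|\dot z| .
\]
Suppose that a trajectory crosses $\Sigma$ at $y_0$, with $|y_0|<r/(2\ell)$ and $\dot z\ge K\ell(1+|y_0|)$, where $K\ge1$. For $|t|\le c/(1+|y_0|)$, and while the trajectory is in $\calB$, $\dot z$ retains at least half its initial value. If $K$ is a large enough constant, the trajectory reaches both faces of $\calB$ within this time, and does so inside $\calL_0$. By Theorem~\ref{thm:sets}(a), it cannot recross $\Sigma$ before leaving $\calL_0$.

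The flux density on $\Sigma$ is the positive normal component of $p$ times $e^{-V/k_BT}$. At a fixed point of $\Sigma$, the directions whose normal component is below $\alpha\le1$ carry the fraction
\[
1-(1-\alpha^2)^{(n-1)/2}\le n\alpha^2
\]
of the flux. The excluded fraction is therefore at most $C\ell^2$ times the canonical mean of $(1+|y_0|)^2$ on $\Sigma$. This mean is bounded uniformly in $T$, because $V|_\Sigma$ has a nondegenerate minimum at the saddle. Since $\ell^2=O(T)$, this proves (c).

\subsection*{Failure of normal hyperbolicity}

We prove Theorem~\ref{thm:failure}. By the scaling in Section~\ref{sec:setting}, it suffices to consider one temperature. Take
\[
\Phi=-\tfrac12\lambda^2x^2+\tfrac12\big[(1+\alpha)y_1^2+(1-\alpha)y_2^2+y_3^2\big],
\]
with arbitrary further harmonic modes if $n>4$. Here $\ddot x=\lambda^2x+\dot\Phi\dot x$. The argument of Step 1 shows that every bounded trajectory lies in the invariant manifold $N=\{x=p_x=0\}$.

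The $(y_1,y_2)$ plane is invariant. A unit speed curve in it is a trajectory precisely when its curvature equals the outward normal derivative of $\Phi$. For a curve of radius $1+\varrho(\vartheta)$ in polar coordinates, this condition reads, to first order,
\[
\varrho_{\vartheta\vartheta}+2\varrho=-\alpha\cos2\vartheta .
\]
At $\alpha=0$ the unit circle is thus a periodic orbit, with planar multipliers $e^{\pm2\pi i\sqrt2}\ne1$. It continues smoothly in $\alpha$, with
\[
\varrho=\tfrac\alpha2\cos2\vartheta+O(\alpha^2),\qquad \Phi=\tfrac12+\alpha\cos2t+O(\alpha^2),
\]
and period $2\pi+O(\alpha^2)$.

Along this orbit the variations $\psi=\delta y_3$ and $\xi=\delta x$ decouple:
\[
\ddot\psi-\dot\Phi\dot\psi+\psi=0,\qquad \ddot\xi-\dot\Phi\dot\xi-\lambda^2\xi=0 .
\]
The first equation is in parametric resonance, since $\dot\Phi=-2\alpha\sin2t+O(\alpha^2)$. Variation of constants in the basis $(\cos t,\sin t)$ gives the monodromy matrix
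\[
\mathrm{id}+\pi\alpha\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(\alpha^2).
\]
For a fixed small $\alpha>0$ there is therefore a multiplier $1+\pi\alpha+O(\alpha^2)>1$ \emph{tangent} to $N$.

The second equation describes the directions \emph{normal} to $N$. At $\lambda=0$ it has the solutions $1$ and $\int e^{\Phi}dt$, so both multipliers equal $1$. For small $\lambda>0$, the normal multipliers are consequently smaller in modulus than the tangential one, and $N$ is not normally hyperbolic.

The planar orbit is nondegenerate and the inequality is strict. The conclusion therefore persists on an open set of frequencies, which includes nonresonant ones.

\section{Summary and Outlook}
\label{sec:summary}

We have shown that at low temperature every nondegenerate index one saddle of an isokinetic system carries invariant barriers and a recrossing-free dividing set, in a neighbourhood independent of $T$. The steepest descent ridge is itself free of local recrossing up to a fraction $O(T)$ of its flux. When $n=2$ or the barrier frequency exceeds the bath frequencies, the barriers are the stable and unstable manifolds of a NHIM. This manifold has the dimension predicted in Ref.~\cite{EW}, but it is a sphere bundle over the ridge rather than a sphere.

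Several questions remain. The gap $\lambda>\max_i\omega_i$ is sufficient, and Theorem~\ref{thm:failure} shows that it cannot simply be dropped, but we have not found the exact threshold. The models of Ref.~\cite{CEW} have $\lambda^2=2$ and $\max_i\omega_i^2=2$ or $3$, so parts (a) and (c) of Theorem~\ref{thm:saddle} apply to them and part (b) does not. Without the gap we do not claim that the barriers are manifolds. We also obtain no counterpart of the normal form integrals or of their Lagrangian submanifolds.

Finally, the cone estimate uses the fact that the same friction acts on the normal and the tangential velocities. The Nos\'e--Hoover thermostat shares this property, but has an additional dynamical variable whose variations would also have to be controlled.

\end{document}
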